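\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\tj}{\tilde{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oR}{\mathring{\mathcal{R}}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sli}{sl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}

\title[A short construction of $3-2-1$ foliations]{A short construction of $3-2-1$ foliations on the tight 3-sphere}
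\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 53D35; Secondary 37J46, 37J55}
\keywords{Reeb flows, transverse foliations, pseudo-holomorphic curves}

\begin{abstract}
Lemos de Oliveira found conditions under which three Reeb orbits on the tight $3$-sphere, of Conley-Zehnder indices $3$, $2$ and $1$, bind a transverse foliation by disks and annuli, and the orbit of index $2$ has a homoclinic. We give a short proof of this theorem under the same hypotheses. The annuli asymptotic to the orbit of index $1$ are obtained without gluing, from a connectedness argument for pseudo-holomorphic planes in $\R^4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Lemos de Oliveira \cite{LdO} on transverse foliations for Reeb flows on the tight $3$-sphere or, equivalently, for Hamiltonian flows on star-shaped hypersurfaces of $\R^4$.

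Pseudo-holomorphic curves in symplectizations go back to Hofer \cite{Hofer}. With their help, Hofer, Wysocki and Zehnder found a disk-like global surface of section for every dynamically convex Reeb flow on $S^3$ \cite{HWZ98}. For a nondegenerate tight contact form, with no convexity assumption, they obtained a foliation transverse to the flow in the complement of finitely many closed orbits of index $1$, $2$ or $3$ \cite{HWZ03}.

These results do not say which orbits form the binding. The orbits that bound a disk-like global surface of section were identified by Hryniewicz \cite{Hry} in the dynamically convex case, and by Hryniewicz and Salom\~ao \cite{HS} in the nondegenerate case. Foliations with prescribed binding orbits of index $2$ were built by de Paulo and Salom\~ao \cite{dPS} near a critical energy level, and by de Paulo, Hryniewicz, Kim and Salom\~ao \cite{dPHKS} for weakly convex flows.

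The theorem of \cite{LdO} prescribes a binding that contains an orbit of index $1$. Its proof, the only one we know, follows three families of curves to their ends: planes in the symplectization, planes in a cobordism to an ellipsoid, and cylinders produced by a gluing theorem. We keep the first step in outline. The ellipsoid, the family in the cobordism and the gluing are replaced by one connectedness argument, Lemma~\ref{le:crossing}. A single lemma describes all the degenerations, and the self-linking numbers come from the adjunction formula instead of characteristic foliations.

\subsection{Main result}
Let $\lambda$ be a contact form on $S^3$, with contact structure $\xi=\ker\lambda$, Reeb vector field $R_\lambda$ and Reeb flow $\varphi^t$. We orient $S^3$ by $\lambda\wedge d\lambda$. A \emph{Reeb orbit} $P=(x,T)$ consists of a closed trajectory $x$ and one of its periods $T>0$. It is \emph{simple} if $T$ is the least period. The image of $x$ is also denoted by $P$. Two orbits are \emph{not linked} if they are disjoint and their linking number $\lk$ vanishes.

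Conley-Zehnder indices $\mu(P)$ and winding numbers are measured in a global trivialization of $\xi$. The \emph{self-linking number} $\sli(P)$ of a simple orbit is the linking number of $P$ with its push-off along this trivialization.

A \emph{transverse foliation} consists of finitely many simple orbits, called the \emph{binding}, and a smooth foliation of their complement by surfaces transverse to $R_\lambda$. Each leaf must be the interior of a compact embedded surface bounded by binding orbits. Leaves are oriented by $d\lambda$. An end is \emph{positive} if the boundary orientation agrees with the flow, and \emph{negative} otherwise. A cylinder \emph{from $P$ to $Q$} has its positive end at $P$ and its negative end at $Q$. Compact surfaces are understood to be smooth in the interior and $C^1$ up to the boundary, as are the leaves in \cite{LdO}. The next two notions come from that paper.

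\begin{definition}\label{de:strong}
A compact embedded surface $\Sigma\subset S^3$ bounded by simple orbits is a \emph{strong transverse section} if its interior is transverse to $R_\lambda$ and, along each boundary orbit, $T\Sigma\cap\xi$ is spanned by a section $\eta$ for which $d\lambda(\eta,\mathcal{L}_{R_\lambda}\eta)$ vanishes nowhere.
\end{definition}

\begin{definition}\label{de:321}
Let $P_1,P_2,P_3$ be simple orbits that form an unlink, with $\mu(P_i)=i$ and $\sli(P_i)=-1$. A transverse foliation with this binding is a \emph{$3-2-1$ foliation} if the closures of its leaves are strong transverse sections and the leaves are the following.
\begin{itemize}
\item Two cylinders $U_1,U_2$ from $P_3$ to $P_2$. The set $\cT=U_1\cup U_2\cup P_2\cup P_3$ is a topological torus, $C^1$-embedded away from $P_3$. It bounds closed regions $\cR_1$ and $\cR_2$.
\item A disk $D\subset\cR_1$ with positive end at $P_2$, and a cylinder $V\subset\cR_2$ from $P_2$ to $P_1$. Together with $P_2$ they form a $C^1$-embedded disk, bounded by $P_1$ and transverse to $\cT$.
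\item Disks $F_\tau$, $\tau\in(0,1)$, with positive end at $P_3$, which fill the rest of $\cR_1$.
\item Cylinders $C_\tau$, $\tau\in(0,1)$, from $P_3$ to $P_1$, which fill the rest of $\cR_2$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{LdO}}]\label{th:main}
Let $\lambda$ be a tight contact form on $S^3$. For $i=1,2,3$, let $P_i=(x_i,T_i)$ be a simple, nondegenerate, unknotted Reeb orbit with $\mu(P_i)=i$. Suppose that no two of these orbits are linked, and that:
\begin{enumerate}[label=(\roman*)]
\item no orbit of period at most $T_3$ is degenerate;
\item among the orbits of index $2$ and period less than $T_3$, only $P_2$ is not linked to $P_3$;
\item among the orbits of index $1$ and period less than $T_2$, only $P_1$ is not linked to $P_2$;
\item for some $d\lambda$-compatible complex structure $J$ on $\xi$, there is a finite energy plane in $\R\times S^3$ asymptotic to $P_3$;
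\item $P_2$ is not the equator of a $C^1$-embedded sphere whose two hemispheres are strong transverse sections.
\end{enumerate}
Then $P_1,P_2,P_3$ are the binding of a $3-2-1$ foliation, and $P_2$ has a homoclinic orbit.
\end{theorem}

\subsection{Outline of the main arguments}
Section~\ref{se:prelim} states the general facts about pseudo-holomorphic curves that we quote. No result of \cite{LdO} is used.

In Section~\ref{se:first} we show that the planes in $\R\times S^3$ asymptotic to $P_3$ sweep out $\cR_1$ and break along $U_1$, $U_2$ and $D$. The use of hypotheses (ii) and (v) there follows \cite[\S3]{LdO}, which builds on \cite{HS,dPS}.

Section~\ref{se:crossing} contains the main step. We regard $[0,\infty)\times S^3$ as the end of $W=\R^4$ and consider all planes in $W$ asymptotic to $P_3$. Their union is open, and its boundary is covered by planes asymptotic to $P_2$ or to orbits of index $1$. High in the end, such planes stay away from a suitable point of $U_1$. Hence the torus $\cT$, which stops the planes in $\R\times S^3$, does not stop those in $W$. Limits of the latter give curves on the far side of $U_1$. As these curves approach $U_1$ they break into $U_1$ and $V$, and this shows that they are cylinders from $P_3$ to $P_1$.

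In Section~\ref{se:second} we fill $\cR_2$ with such cylinders, make the foliation smooth across its four rigid leaves, and find the homoclinic.

Several ideas are borrowed. Leaves are obtained as limits of curves that fill a $4$-manifold in \cite{HWZ03}. Wendl \cite{Wfill} spreads curves from the end of a filling by an open-and-closed argument; see also \cite{CW}. A filling is used in \cite[\S5]{dOS} to find a second plane at an orbit of index $2$. Lemma~\ref{le:disjoint} is a special case of Siefring's intersection theory \cite{S11}, for which we give a direct proof. The area count that yields the homoclinic is due to Hofer, Wysocki and Zehnder \cite[Proposition 7.5]{HWZ03}.

\section{Preliminaries}\label{se:prelim}

The hypotheses of Theorem~\ref{th:main} are assumed from now on. Conditions (ii) and (iii) include the inequalities $T_1<T_2<T_3$. Only orbits of period at most $T_3$ will occur. They are nondegenerate, hence finite in number, and we write $\cO\subset S^3$ for their union.

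\subsection{Indices and the asymptotic operator}\label{ss:index}
We recall some standard properties of the index; see \cite{HWZ2,HWZ03}. An orbit has index $2k+1$ exactly when, over one period, the linearized flow turns every nonzero vector of $\xi$ through an angle in $(2\pi k,2\pi(k+1))$. An orbit of even index is hyperbolic with positive multipliers. In a frame of winding number $1$, the index drops by $2$.

The iterates of a simple orbit $Q$ with rotation number $\theta$ satisfy
\begin{equation}\label{eq:iteration}
\mu(Q^m)=\lfloor m\theta\rfloor+\lceil m\theta\rceil.
\end{equation}
So if one iterate has positive index, then all do, and $\mu(Q^m)$ is nondecreasing in $m$.

Given $J$, an orbit $Q=(x,T)$ has the asymptotic operator $A_Q=-TJ\mathcal{L}_{R_\lambda}$. It acts on sections of $\xi$ along the loop $t\mapsto x(Tt)$, $t\in\R/\Z$.

\begin{proposition}[{\cite[\S3]{HWZ2}}]\label{pr:spectrum}
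An eigensection of $A_Q$ vanishes nowhere, and its winding number is a nondecreasing function of the eigenvalue. Each integer is the winding number of exactly two eigenvalues, counted with multiplicity. Eigensections with equal winding numbers and different eigenvalues are pointwise linearly independent. The largest negative eigenvalue has winding number $\lfloor\mu(Q)/2\rfloor$, and the smallest positive one has winding number $\lceil\mu(Q)/2\rceil$.
\end{proposition}

In particular, $A_{P_2}$ has exactly two eigenvalues $\nu_-<0<\nu_+$ of winding number $1$, and both are simple.

\subsection{Finite energy curves}
Define $\tj$ on $\R\times S^3$ by $\tj\partial_a=R_\lambda$ and $\tj|_\xi=J$, where $a$ is the coordinate on $\R$. In this paper a \emph{curve} is a nonconstant finite energy $\tj$-holomorphic map
\[
\tu=(a,u):\C\setminus\Gamma\to\R\times S^3,
\]
taken up to reparametrization, with a positive puncture at $\infty$ whose asymptotic limit has period at most $T_3$, and with negative punctures at the points of the finite set $\Gamma$. Its \emph{type} $(P;Q_1,\dots,Q_k)$ lists the positive limit and then the negative limits. It is a \emph{plane} if $k=0$. Its \emph{projection} is the set $u(\C\setminus\Gamma)$, and its \emph{translates} are the curves $(a+c,u)$, $c\in\R$. If $P$ is simple, then $\tu$ is somewhere injective.

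The \emph{area} $\int u^*d\lambda\geq0$ is the period of $P$ minus the sum of the periods of the $Q_j$. A curve of zero area is a branched cover of the trivial cylinder over a simple orbit \cite[Theorem 6.11]{HWZ2}. It is itself a trivial cylinder if $P$ is simple or $k=1$.

\begin{theorem}[{\cite{HWZ1}, \cite[Theorem 2.2]{S08}}]\label{th:asymptotics}
An end of sign $\pm$ with limit $Q=(x,T)$ can be parametrized as
\[
(s,t)\mapsto\bigl(Ts,\exp_{x(Tt)}X(s,t)\bigr),\qquad \pm s\gg0,\quad X(s,t)\in\xi_{x(Tt)}.
\]
If $X$ and $X'$ describe two ends with the same sign and limit, then either $X\equiv X'$ or
\begin{equation}\label{eq:asymptotics}
X(s,t)-X'(s,t)=e^{\nu s}\bigl(\eta(t)+r(s,t)\bigr).
\end{equation}
Here $\eta$ is an eigensection of $A_Q$ with eigenvalue $\nu$, we have $\pm\nu<0$, and $r$ tends to $0$ uniformly with all derivatives as $s\to\pm\infty$.
\end{theorem}

For a curve of positive area, taking $X'=0$ defines the \emph{asymptotic eigensection} $\eta$ of each end. Translation by $c$ multiplies it by $e^{-\nu c/T}$.

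\begin{remark}\label{rm:C1}
Suppose that the limit of such an end is simple, and put $\rho=e^{\nu s}$. Then $X=\rho(\eta+r)$ and $\partial_\rho X=\eta+r+\nu^{-1}\partial_sr\to\eta$. So the projected end extends to $\rho=0$ as a $C^1$-embedded collar, tangent to $R_\lambda$ and $\eta$. Moreover
\[
T\,d\lambda(\eta,\mathcal{L}_{R_\lambda}\eta)=\nu\,d\lambda(\eta,J\eta)\neq0,
\]
as Definition~\ref{de:strong} requires. We call two ends \emph{opposite} if their asymptotic eigensections are negative multiples of each other. The collars of opposite ends fit together to form a $C^1$ surface.
\end{remark}

\begin{lemma}\label{le:winding}
Let $\tu$ have positive area and type $(P;Q_1,\dots,Q_k)$, with $\mu(Q_j)\geq1$ for all $j$. Then $\mu(P)\geq2$. If $\mu(P)\leq3$, then all asymptotic eigensections of $\tu$ have winding number $1$, and $u$ is an immersion transverse to $R_\lambda$.
\end{lemma}

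\begin{proof}
Let $w,w_1,\dots,w_k$ be these winding numbers. By \cite[\S5]{HWZ2}, all zeros of the $\xi$-component of $du$ count positively, and their total count is
\[
(w-1)-\sum_j(w_j-1).
\]
Proposition~\ref{pr:spectrum} gives $w\leq\lfloor\mu(P)/2\rfloor$ and $w_j\geq1$. Both claims follow.
\end{proof}

\subsection{Intersections and linking numbers}
Let $\tu$ and $\tv$ be somewhere injective curves with different images. Suppose that any limit $Q$ of $\tu$ and any limit $Q'$ of $\tv$ are either disjoint or the same simple orbit. To an end of $\tu$ at $Q$ and an end of $\tv$ at $Q'$ of the same sign, assign the integer
\[
\ell=\begin{cases}\lk(Q,Q')&\text{if }Q\cap Q'=\emptyset,\\
\sli(Q)+\wind(\eta)&\text{if }Q=Q'.\end{cases}
\]
Here $\eta$ is given by \eqref{eq:asymptotics}, and $\lk$ takes covering multiplicities into account. By Theorem~\ref{th:asymptotics}, the two ends cut $\{a\}\times S^3$ in disjoint loops with linking number $\ell$ when $|a|$ is large. The intersection number of two surfaces in $[-a,a]\times S^3$ is the linking number of their upper boundaries minus that of their lower boundaries. With positivity of intersections, this gives
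\begin{equation}\label{eq:intersection}
0\leq\tu\cdot\tv=\ell_+-\sum\ell_-.
\end{equation}
The term $\ell_+$ belongs to the pair of positive ends, and the sum runs over all pairs of negative ends. We have $\tu\cdot\tv=0$ exactly when the curves are disjoint.

\subsection{Planes in the filling}
Since $\lambda$ is tight, $(S^3,\lambda)$ is the boundary of a star-shaped domain in $W=\R^4$, with the restriction of the standard Liouville form \cite{Eli}. The Liouville flow identifies the closure of the exterior with $[0,\infty)\times S^3$. Extend $\tj$ from this set to a compatible almost complex structure $\bar J$ on $W$.

A \emph{plane in $W$} is a nonconstant finite energy $\bar J$-holomorphic map $\C\to W$ whose limit has period at most $T_3$. Every sufficiently high translate of a plane in $\R\times S^3$ is a plane in $W$.

\begin{lemma}\label{le:sl}
If a plane in $W$ is asymptotic to $P_i$, then it is embedded and $\sli(P_i)=-1$.
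\end{lemma}

\begin{proof}
The relative adjunction formula \cite[\S4]{Hut} for a somewhere injective curve reads $c_\tau=\chi+Q_\tau+w_\tau-2\delta$. The singularity count $\delta\geq0$ vanishes exactly when the curve is embedded. Let $\tau$ be the global trivialization of $\xi$. Since $W=\R^4$, the relative Chern number $c_\tau$ is $0$ and the relative self-intersection number $Q_\tau$ is $\sli(P_i)$. The Euler characteristic $\chi$ is $1$, and the writhe $w_\tau$ is $0$ because $P_i$ is simple. Thus $\sli(P_i)=2\delta-1$. As $P_i$ is unknotted, Bennequin's inequality \cite{Ben} gives $\sli(P_i)\leq-1$.
\end{proof}

\subsection{Fredholm theory}
Embedded curves of genus zero and Fredholm index $2$, with distinct simple limits of odd index, are automatically regular and foliate a neighborhood. We need the following cases; see \cite{HWZ3}, \cite[\S4.5]{Wthesis} and \cite[Lecture 3]{Wbook}.

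\begin{theorem}\label{th:ift}
The following hold for any $J$ and $\bar J$.
\begin{enumerate}[label=(\alph*)]
\item An embedded plane in $W$ asymptotic to $P_3$ has a neighborhood foliated by such planes.
\item An embedded plane in $\R\times S^3$ asymptotic to $P_3$ persists under small changes of $J$.
\item Let $\tu=(a,u)$ be a plane asymptotic to $P_3$ or a cylinder of type $(P_3;P_1)$, with $u$ an embedding. Then $u$ extends to a smooth embedding $(-1,1)\times(\C\setminus\Gamma)\to S^3$ whose slices are projections of curves of the same type.
\end{enumerate}
\end{theorem}

By \cite{Dra}, there is a dense set of $J$ for which every somewhere injective curve of positive area and type $(P;Q_1,\dots,Q_k)$ has positive Fredholm index:
\begin{equation}\label{eq:index}
\bigl(\mu(P)-1\bigr)-\sum_j\bigl(\mu(Q_j)-1\bigr)\geq1.
\end{equation}
Lemma~\ref{le:sl} and Theorem~\ref{th:ift}(b) allow us to fix such a $J$ for which (iv) still holds.

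Next we fix a generic extension $\bar J$. Then every somewhere injective plane in $W$ that is not contained in $[0,\infty)\times S^3$ has Fredholm index $\mu(P)-1\geq0$, where $P$ is its limit \cite{Dra}, \cite[Appendix A]{Wbook}. Planes contained in $[0,\infty)\times S^3$ fall under Lemma~\ref{le:winding}. Every plane covers a somewhere injective plane, so \eqref{eq:iteration} gives
\begin{equation}\label{eq:planes}
\mu(P)\geq1\quad\text{whenever $P$ is the limit of a plane in $W$.}
\end{equation}

\subsection{Compactness}
We state the SFT compactness theorem for genus zero and one positive puncture. By Stokes' theorem its proof involves only orbits of period at most $T_3$, so (i) supplies the required nondegeneracy. There are no nodes, because the symplectic forms are exact.

\begin{theorem}[\cite{BEHWZ}]\label{th:sft}
Let $\tu_n$ be either curves in $\R\times S^3$ of a fixed type $(P;Q_1,\dots,Q_k)$, or planes in $W$ with a fixed limit $P$, in which case put $k=0$. A subsequence converges to a \emph{building}. This is a finite rooted tree whose vertices are curves in $\R\times S^3$ or, in the second case only, planes in $W$. The root has positive limit $P$. Every other vertex is attached to its own negative puncture of its parent, with matching limits. Exactly $k$ negative punctures remain free, and their limits are $Q_1,\dots,Q_k$.

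Let $K\subset S^3$ be the union of the limits of all vertices and the projections of the vertices in $\R\times S^3$. The following hold along the subsequence.
\begin{enumerate}[label=(\alph*)]
\item In the first case, the closures of the projections of the $\tu_n$ converge to $K$ in the Hausdorff metric.
\item In the second case, let $q_n\in\tu_n(\C)$. If $q_n\to q\in W$, then $q$ lies on a vertex in $W$. If $q_n=(a_n,p_n)$ with $a_n\to+\infty$ and $p_n\to p$, then $p\in K$.
\end{enumerate}
\end{theorem}

\section{Foliating the first region}\label{se:first}

Call a curve in $\R\times S^3$ \emph{admissible} if it has positive area, its positive limit is $P_2$ or $P_3$, and all its negative limits have positive index. The goal of this section is the following statement.

\begin{proposition}\label{pr:first}
Up to translation, $\R\times S^3$ contains exactly one plane asymptotic to $P_2$ and exactly two cylinders of type $(P_3;P_2)$. Their projections $D,U_1,U_2$ have the following properties.
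\begin{enumerate}[label=(\alph*)]
\item Each of them is disjoint from the projection of every other admissible curve.
\item The set $\cT=\overline{U}_1\cup\overline{U}_2$ is a torus, $C^1$-embedded away from $P_3$. Its complement has components $\oR_1\supset D$ and $\oR_2\supset P_1$.
\item The set $\Omega_1=\oR_1\setminus D$ is connected. It is the disjoint union of the projections of the planes asymptotic to $P_3$.
\item A Hausdorff limit of closures of the projections in (c) is the closure of another one, or is contained in $\cT\cup D$.
\end{enumerate}
\end{proposition}

We write $\cR_i=\oR_i\cup\cT$ for the closure of $\oR_i$.

\subsection{Admissible curves}
By \eqref{eq:index}, all negative limits of an admissible curve have index $1$, except that one of them may have index $2$ when the positive limit is $P_3$.

\begin{lemma}\label{le:linking}
Suppose that $P\in\{P_2,P_3\}$ is the limit of a plane in $\R\times S^3$. Then $\sli(P)=-1$. If $\tu$ is admissible, then its projection misses $P$, and each of its limits is equal to $P$ or not linked to $P$.
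\end{lemma}

\begin{proof}
Lemma~\ref{le:sl} gives $\sli(P)=-1$. Applied to the plane and a trivial cylinder, \eqref{eq:intersection} shows that $\lk(Q,P)\geq0$ for every orbit $Q$ disjoint from $P$.

Multiple covers of $P$ have index at least $4$, so they are not limits of $\tu$. We may therefore apply \eqref{eq:intersection} to $\tu$ and $\R\times P$. By Lemma~\ref{le:winding}, an end of $\tu$ at $P$ contributes $\ell=-1+1=0$. Since $\lk(P_2,P_3)=0$, we get $\ell_+=0$ in all cases, while every $\ell_-$ is nonnegative. Hence $\tu\cdot(\R\times P)=0$ and every $\ell_-$ vanishes.
\end{proof}

By (iv), the lemma applies to $P_3$. Hypothesis (ii) then shows that \emph{a negative limit of index $2$ of an admissible curve is $P_2$}. Let $\cA$ be the finite set consisting of $P_2$, $P_3$ and the orbits of index $1$ and period at most $T_3$.

\begin{lemma}\label{le:building}
Consider a building that is a limit of admissible curves, or of planes in $W$ asymptotic to an orbit in $\cA$. Then the limits of all its vertices belong to $\cA$. Each vertex in $\R\times S^3$ is of one of two kinds:
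\begin{itemize}
\item it is admissible, and its negative limits have smaller index than its positive limit;
\item it has zero area, and all its limits have the same index.
\end{itemize}
In particular, every point of $K\setminus\cO$ lies on the projection of an admissible vertex, and no admissible vertex lies below an orbit of index $1$.
\end{lemma}

\begin{proof}
We first go up the tree to see that all limits have positive index. This holds at the free punctures by assumption, and for planes in $W$ by \eqref{eq:planes}. It passes from the negative limits of a vertex to its positive limit, by Lemma~\ref{le:winding} if the area is positive and by \eqref{eq:iteration} if it is zero.

Now go down from the root. Take a vertex in $\R\times S^3$ with positive limit in $\cA$. If its area is positive, Lemma~\ref{le:winding} shows that this limit is $P_2$ or $P_3$. So the vertex is admissible, and its negative limits lie in $\cA$ and have smaller index. If its area is zero, then either it is the trivial cylinder over $P_2$ or $P_3$, or all its limits have index $1$ by \eqref{eq:iteration}.
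\end{proof}

\begin{lemma}\label{le:disjoint}
Let $\tu$ be an admissible curve whose limits are distinct members of $\{P_1,P_2,P_3\}$, each with self-linking number $-1$.
\begin{enumerate}[label=(\alph*)]
\item The map $u$ is an embedding into $S^3\setminus(P_1\cup P_2\cup P_3)$, and the closure of its image is a strong transverse section.
\item Let $\tv$ be admissible and not a translate of $\tu$. Suppose that each limit of $\tv$ is equal to, or not linked to, each limit of $\tu$. Then the two projections are disjoint. If $\tu$ and $\tv$ have ends of the same sign at $P_2$, these ends are opposite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tw$ be a trivial cylinder $\R\times P_i$, a translate of $\tv$, or a translate of $\tu$ by $c\neq0$. Its image differs from that of $\tu$; in the last case this is because translation rescales the asymptotic eigensection at $\infty$.

Apply \eqref{eq:intersection} to $\tu$ and $\tw$. Ends with different limits contribute $0$. Ends with a common limit $P_i$ contribute $\wind(\eta)-1$. Since $1\leq\mu(P_i)\leq3$, Proposition~\ref{pr:spectrum} shows that this number is at most $0$ for positive ends and at least $0$ for negative ends. So every term vanishes. That is,
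\begin{equation}\label{eq:extremal}
\tu\cdot\tw=0,\qquad\wind(\eta)=1\ \text{for each pair with a common limit.}
\end{equation}
This proves the disjointness claims in (a) and (b).

Suppose that $u(z)=u(z')$ with $z\neq z'$. If $a(z)\neq a(z')$, then $\tu$ meets a nontrivial translate of itself. If $a(z)=a(z')$, then two branches of the somewhere injective curve $\tu$ have an isolated intersection, which by positivity persists when one branch is translated slightly. Both cases contradict \eqref{eq:extremal}. So $u$ is injective, and (a) follows from Lemma~\ref{le:winding} and Remark~\ref{rm:C1}.

Finally, take ends of $\tu$ and $\tv$ at $P_2$ with the same sign. Their asymptotic eigensections have winding number $1$, so they lie in the one-dimensional eigenspace of the same $\nu\in\{\nu_-,\nu_+\}$. If the ends were not opposite, a translation of $\tv$ would make these eigensections equal. The difference \eqref{eq:asymptotics} of the two ends would then be $o(e^{\nu s})$. Its eigenvalue would have the sign of $\nu$ but differ from $\nu$, so its winding number would not be $1$. This contradicts \eqref{eq:extremal}.
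\end{proof}

\subsection{Proof of Proposition \ref{pr:first}}
Let $\Omega\subset S^3$ be the union of the projections of all planes in $\R\times S^3$ asymptotic to $P_3$. By Lemma~\ref{le:disjoint}, these projections are embedded, are pairwise equal or disjoint, and miss the three orbits $P_i$. The set $\Omega$ is nonempty by (iv) and open by Theorem~\ref{th:ift}(c).

Consider a building that is a limit of such planes. Every branch ends in a plane, which has positive area. So by Lemma~\ref{le:building} no orbit of index $1$ occurs. Apart from trivial cylinders, the building therefore consists either of one plane asymptotic to $P_3$, or of a cylinder of type $(P_3;P_2)$ and a plane asymptotic to $P_2$.

The second case does occur. Otherwise $\Omega$ would be closed in the connected set $S^3\setminus P_3$, by Theorem~\ref{th:sft}(a), and would contain $P_1$. We obtain a cylinder of type $(P_3;P_2)$ and a plane asymptotic to $P_2$, with projections $U_1,D\subset\overline\Omega$.

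Now Lemma~\ref{le:linking} applies to $P_2$ as well. Hence Lemma~\ref{le:disjoint} applies when $\tu$ is a plane asymptotic to $P_2$ or a cylinder of type $(P_3;P_2)$, and $\tv$ is any other admissible curve. This gives (a). A second plane asymptotic to $P_2$ would be disjoint from $D$ and have the opposite end. By Remark~\ref{rm:C1}, the two would form a sphere excluded by (v). So $D$ is unique. There are at most two cylinders of type $(P_3;P_2)$, since their negative ends are pairwise opposite.

Suppose that $U_1$ were the only one. Then $\Omega$ would be open and closed in the complement of the topological disk $\overline{U}_1\cup\overline D$. This complement is connected by Alexander duality, and it contains $P_1$, a contradiction. So there is a second cylinder $U_2$. The two annuli form a torus $\cT$, which is $C^1$ along $P_2$ because their ends there are opposite. Our description of the buildings now gives (d).

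By the Jordan-Brouwer theorem, $S^3\setminus\cT$ has two components, each with boundary $\cT$. Let $\oR_1$ be the one that contains $D$, and $\oR_2$ the other. The circle $P_2$ is essential in $\cT$, so $\cT\cup D$ is homotopy equivalent to $S^2\vee S^1$. By Alexander duality its complement has exactly two components, which must be $\oR_1\setminus D$ and $\oR_2$.

The set $\Omega$ is open and closed in this complement. It contains $\oR_1\setminus D$, because $D\subset\overline\Omega$. The orbit $P_1$ misses $\Omega\cup\cT\cup D$. Therefore $P_1\subset\oR_2$ and $\Omega=\oR_1\setminus D$, which proves (b) and (c).\qed

\section{Two cylinders asymptotic to $P_1$}\label{se:crossing}

We now find the first curves on the other side of $\cT$.

\begin{proposition}\label{pr:cylinders}
There exist cylinders of types $(P_2;P_1)$ and $(P_3;P_1)$. Moreover, $\sli(P_1)=-1$.
\end{proposition}

\subsection{Crossing the torus}
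Fix a point $p\in U_1\setminus\cO$.

\begin{lemma}\label{le:crossing}
There is an open ball $B\subset S^3\setminus\cO$ around $p$ with the following property. Each point of $B$ lies on the projection of an admissible vertex of a building that is a limit of planes in $W$ asymptotic to $P_3$.
\end{lemma}

\begin{proof}
Let $G\subset W$ be the union of the images of all planes in $W$ asymptotic to $P_3$. It is open, by Lemma~\ref{le:sl} and Theorem~\ref{th:ift}(a). By Theorem~\ref{th:sft}(b) and Lemma~\ref{le:building}, each point of $\partial G$ lies on a plane in $W$ with limit in $\cA$. This limit is not $P_3$, because $G\cap\partial G=\emptyset$.

We claim that there is no sequence $(a_n,p_n)\in\partial G$ with $a_n\to+\infty$ and $p_n\to p$. Otherwise, after passing to a subsequence, these points lie on planes asymptotic to one orbit in $\cA\setminus\{P_3\}$, and the planes converge to a building with $p\in K$. By Lemma~\ref{le:building}, all orbits in this building have index at most $2$, and $p$ lies on the projection of an admissible vertex. Thus an admissible curve with positive limit $P_2$ meets $U_1$. This contradicts Proposition~\ref{pr:first}(a).

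Hence there are a ball $B\subset S^3\setminus\cO$ around $p$ and a number $a_0>0$ such that $(a_0,\infty)\times B$ misses $\partial G$. The ball meets $\Omega_1$, and high translates of a plane in $\R\times S^3$ are planes in $W$. So the connected set $(a_0,\infty)\times B$ meets $G$, and it follows that
\[
(a_0,\infty)\times B\subset G.
\]
Given $q\in B$, choose planes in $W$ asymptotic to $P_3$ through the points $(n,q)$, $n>a_0$. A subsequence converges to a building with $q\in K\setminus\cO$, and Lemma~\ref{le:building} provides the required vertex.
\end{proof}

\subsection{Proof of Proposition \ref{pr:cylinders}}
Choose points $q_n\in B\cap\oR_2$ converging to $p$. Let $\tw_n$ be admissible curves given by Lemma~\ref{le:crossing} whose projections pass through them. These projections miss $\cT$, by Lemma~\ref{le:linking} and Proposition~\ref{pr:first}(a), so they lie in $\oR_2$.

The period bound allows only finitely many types. We may thus assume that the $\tw_n$ have the same type and converge to a building. Then $p\in K\subset\cR_2$. By Lemma~\ref{le:building}, the point $p$ lies on the projection of an admissible vertex. By Proposition~\ref{pr:first}(a), this vertex is the cylinder that projects to $U_1$. Only trivial cylinders over $P_3$ lie above it.

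The $\tw_n$ do not have type $(P_3;P_2)$, since their projections are neither $U_1$ nor $U_2$. So there is a first nontrivial vertex $\tv$ below $U_1$. It is admissible, with positive limit $P_2$. Its negative limits have index $1$ and period less than $T_2$, and by Lemma~\ref{le:linking} they are not linked to $P_2$. By (iii) they all equal $P_1$. Let $k\geq0$ be their number.

Take a short arc that crosses $D$ once, transversally, and join its endpoints in the connected set $\Omega_1$. The resulting loop $\gamma\subset\oR_1$ misses $K$, which contains the closure of the projection of $\tv$. Hence
\[
\pm1=\lk(\gamma,P_2)=k\,\lk(\gamma,P_1),
\]
and $k=1$. So $\tv$ has type $(P_2;P_1)$. As $P_1$ is simple and has index $1$, only trivial cylinders lie below $\tv$. The building thus has exactly one free puncture, with limit $P_1$. Consequently the $\tw_n$ have type $(P_3;P_1)$.

Finally, each $\tw_n$ is a vertex of a building that is a limit of planes in $W$. That building has no free punctures. By Lemma~\ref{le:building}, its part below $\tw_n$ consists of trivial cylinders over $P_1$, if any, followed by a plane in $W$ asymptotic to $P_1$. Lemma~\ref{le:sl} gives $\sli(P_1)=-1$.\qed

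\section{Foliating the second region}\label{se:second}

The remaining leaves are given by the next statement. After proving it we assemble the foliation and find the homoclinic.

\begin{proposition}\label{pr:second}
Up to translation there is exactly one cylinder of type $(P_2;P_1)$. Its projection $V$ lies in $\oR_2$ and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The set $\Delta=\overline D\cup\overline V$ is a $C^1$-embedded disk, bounded by $P_1$ and transverse to $\cT$.
\item The set $\Omega_2=\oR_2\setminus\overline V$ is connected. It is the disjoint union of the projections of the cylinders of type $(P_3;P_1)$.
\item A Hausdorff limit of closures of the projections in (b) is the closure of another one, or is contained in $\cT\cup\overline V$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{pr:second}}
All three orbits $P_i$ are now known to have self-linking number $-1$. So Lemma~\ref{le:disjoint} applies to any two admissible planes or cylinders with limits among them. Cylinders of types $(P_2;P_1)$ and $(P_3;P_1)$ project into $\oR_2$, since they miss $\cT$ and approach $P_1$.

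The positive end of a cylinder of type $(P_2;P_1)$ is opposite to that of $D$. Two such ends cannot also be opposite to each other, so $V$ is unique. By Remark~\ref{rm:C1}, $\Delta$ is a $C^1$ disk. It meets $\cT$ only along $P_2$. There, the two tangent planes are spanned by $R_\lambda$ and by eigensections of $\nu_-$ and $\nu_+$, respectively. These eigensections are pointwise independent by Proposition~\ref{pr:spectrum}, which proves (a).

Consider a building that is a limit of cylinders of type $(P_3;P_1)$. No vertex is a plane, because $K\subset\cR_2$ while admissible planes project into $\oR_1$. There is only one free puncture, so the building is a chain of cylinders. By Lemma~\ref{le:building}, the nontrivial ones are either a single cylinder of type $(P_3;P_1)$, or two cylinders of types $(P_3;P_2)$ and $(P_2;P_1)$. This proves (c).

The set $\cT\cup\overline V$ deformation retracts onto $\cT$. By Alexander duality its complement has two components, so $\Omega_2$ is connected. The union of the projections of the cylinders of type $(P_3;P_1)$ is contained in $\Omega_2$. It is nonempty by Proposition~\ref{pr:cylinders}, open by Theorem~\ref{th:ift}(c), and closed in $\Omega_2$ by (c). This proves (b).\qed

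\subsection{The foliation}
Put
\[
N=S^3\setminus(P_1\cup P_2\cup P_3),\qquad S=U_1\cup U_2\cup D\cup V.
\]
Then $N$ is the disjoint union of $S$, $\Omega_1$ and $\Omega_2$. By Theorem~\ref{th:ift}(c), the projections that fill $\Omega_i$ form a smooth foliation in which every leaf has a product neighborhood. Propositions~\ref{pr:first}(d) and~\ref{pr:second}(c) give the following.
\begin{itemize}
\item[($*$)] If points on leaves $L_n\subset\Omega_i$ converge to a point on a leaf $L\subset\Omega_i$, then $\overline{L}_n\to\overline L$ in the Hausdorff metric.
\end{itemize}
Hence the leaf space of $\Omega_i$ is a connected Hausdorff $1$-manifold. It is not compact: otherwise ($*$) would give $\overline{\Omega}_i\subset\Omega_i\cup P_1\cup P_3$, whereas $U_1\subset\overline{\Omega}_i$. So we can parametrize the leaves smoothly as $F_\tau\subset\Omega_1$ and $C_\tau\subset\Omega_2$, $\tau\in(0,1)$, with $\tau$ increasing along the flow.

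Define $f:N\cup P_2\to\R/\Z$ by
\[
f=\tau\ \text{ on }F_\tau\cup C_\tau,\qquad f=0\ \text{ on }S\cup P_2.
\]
This function is continuous by ($*$). On $N\setminus S$ it is smooth and satisfies $df(R_\lambda)>0$. Since $S$ is transverse to the flow, lifts of $f$ increase strictly along all trajectories in $N$.

We check Definition~\ref{de:321}. The closures of the leaves are strong transverse sections by Lemma~\ref{le:disjoint}(a). Their ends have the right signs, because $d\lambda$ induces the complex orientation. The self-linking numbers and the positions of the leaves were found above. To see that the binding is an unlink, push the interior of $\Delta$ slightly to one side. The resulting disk, $\overline D$ and $\overline{F}_{1/2}$ are pairwise disjoint, and they are bounded by $P_1$, $P_2$ and $P_3$.

Only smoothness across $S$ remains, and we obtain it by a small modification of $f$. The surface $S$ is a closed subset of $N$. Choose a smooth function $\epsilon:S\to(0,\infty)$ such that $(y,t)\mapsto\varphi^t(y)$ identifies $Z=\{|t|\leq\epsilon(y)\}$ with a closed neighborhood of $S$ in $N$. We take $\epsilon$ so small that $f|_Z$ has a real lift, still written $f$, with
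\begin{equation}\label{eq:thin}
|f|<\min\{\tfrac12,\dist(\cdot,S^3\setminus N)\}.
\end{equation}
Choose a smooth $\beta:Z\to[0,1]$ with $t\,\partial_t\beta\geq0$, equal to $0$ for $|t|\leq\epsilon/3$ and to $1$ for $|t|\geq2\epsilon/3$. Choose a smooth $\kappa:S\to(0,\infty)$ with $\kappa(y)\epsilon(y)\leq|f(y,\pm\epsilon(y)/3)|$. Set
\[
g=\beta f+(1-\beta)\kappa t\ \text{ on }Z,\qquad g=f\ \text{ on }N\setminus Z.
\]
Then $g:N\to\R/\Z$ is smooth. Where $\partial_t\beta\neq0$, both $\partial_t\beta$ and $f-\kappa t$ have the sign of $t$. Therefore
\[
\partial_tg=\beta\,\partial_tf+(1-\beta)\kappa+(f-\kappa t)\,\partial_t\beta>0,
\]
and the level sets of $g$ form a smooth foliation of $N$ transverse to the flow.

On each flow segment of $Z$, the functions $f$ and $g$ increase strictly and agree at $t=0$ and near the endpoints. Sliding points along these segments thus defines a homeomorphism $h$ of $N$ with $g\circ h=f$. It fixes $S$ and $N\setminus Z$ pointwise, and it restricts to a diffeomorphism of each $\Omega_i$. The new leaves are $U_1$, $U_2$, $D$, $V$, $h(F_\tau)$ and $h(C_\tau)$. By \eqref{eq:thin}, each $F_\tau$ and each $C_\tau$ meets $Z$ in a compact set, so no leaf has changed near its ends. The level sets of $g$ therefore form a $3-2-1$ foliation.

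\subsection{A homoclinic orbit}
We return to the function $f$ and the unmodified leaves. The orbit $P_2$ is hyperbolic with positive multipliers. Let $Y$ be one of the two branches of its unstable manifold, with $P_2$ included. It is an injectively immersed copy of $[0,\infty)\times S^1$ with boundary $P_2$. So $f|_Y$ has a lift $\hat f:Y\to\R$ that vanishes on $P_2$. Along each trajectory in $Y\setminus P_2$, this lift increases strictly and tends to $0$ in backward time.

\begin{lemma}\label{le:bounded}
A trajectory in $Y\setminus P_2$ along which $\hat f$ is bounded is homoclinic to $P_2$.
\end{lemma}

\begin{proof}
The function $f$ converges along the trajectory, so it is constant on the part of the $\omega$-limit set that lies in $N$. That part is invariant, and $f$ is constant on no trajectory in $N$, so it is empty. Since the $\omega$-limit set is connected, the trajectory converges to one of the $P_i$.

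Suppose that $i\in\{1,3\}$. Let $\eta$ be the asymptotic eigensection of $C_{1/2}$ at $P_i$, and let $\vartheta$ be the angle around $P_i$ measured in the frame $(\eta,J\eta)$. By Remark~\ref{rm:C1}, $C_{1/2}$ meets a thin tube around $P_i$ in a collar tangent to $\{\vartheta=0\}$. The trajectory crosses $C_{1/2}$ only when $\hat f\in\frac12+\Z$, hence finitely often. So a continuous lift of $\vartheta$ stays bounded along it in forward time.

However, $\wind(\eta)=1$, so the index of $P_i$ in this frame is $\mu(P_i)-2=\pm1$. Over one period, the linearized flow therefore turns all nonzero vectors in the same direction, by an angle bounded away from zero. The same holds for each circuit of a trajectory close enough to $P_i$. Thus the lift of $\vartheta$ is unbounded, a contradiction.
\end{proof}

Suppose that $P_2$ has no homoclinic. By Lemma~\ref{le:bounded}, $\hat f$ maps every trajectory in $Y\setminus P_2$ bijectively onto $(0,\infty)$. For each integer $n\geq0$, the set $\gamma_n=\hat f^{-1}(n+\frac12)$ meets each of these trajectories once and transversally. So it is a smooth essential circle in $Y$. Since $Y$ is tangent to $R_\lambda$, the form $d\lambda$ vanishes on it, and Stokes' theorem gives $|\int_{\gamma_n}\lambda|=T_2$. We have found infinitely many disjoint embedded circles of action $T_2$ in $F_{1/2}\cup C_{1/2}$.

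On these two leaves $d\lambda$ is an area form of finite total area. A circle $\gamma_n$ that is contractible in its leaf bounds a disk of area $T_2$. Two such disks cannot be nested, so they are disjoint, and there are finitely many of them. A circle $\gamma_n$ that is essential in $C_{1/2}$ bounds, together with $P_1$, an annulus of area $T_2-T_1$. Two such annuli would be strictly nested, so there is at most one. Hence there are only finitely many circles $\gamma_n$, a contradiction. Theorem~\ref{th:main} is proved.\qed

\end{document}
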